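\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\supp}{\operatorname{supp}}

\title[Classifying Seifert surfaces in the four-ball]{Double branched covers and the topological classification of Seifert surfaces in the four-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
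\subjclass[2020]{57K10, 57K45, 11E16, 11E39}
\keywords{Seifert surfaces, topological isotopy, strong approximation, Gauss composition}

\begin{document}
\begin{abstract}
We classify the Seifert surfaces of a knot up to topological isotopy in the four-ball relative to the boundary, provided that the genus is one or that the symmetrized Seifert form is indefinite.
In the indefinite case the double branched cover is a complete invariant. It is read off from Legendre symbols in genus at least two, and from ideal classes in genus one. In the definite case it is not complete.
The proofs construct isometries of Hermitian forms over $\Z[t^{\pm1}]$ from Burau-type reflections, using strong approximation and class field theory.
\end{abstract}
\maketitle

\section{Introduction}
In this article, we decide when two Seifert surfaces of a knot become topologically isotopic in the four-ball. We do so for all surfaces of genus one, and in every genus when the symmetrized Seifert form is indefinite. Most of the work is number-theoretic (\S\S\ref{sec:prelim}--\ref{sec:ranktwo}) and uses no topology.

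\subsection{Seifert surfaces and their double branched covers}
Let $F_1$ and $F_2$ be Seifert surfaces of genus $g$ for an oriented knot $K\subset S^3$. We call them \emph{isotopic in $\B^4$} if, after their interiors are pushed into the four-ball, they are related by a topological ambient isotopy that fixes $S^3$ pointwise. We write $\Sigma(F_i)$ for the double cover of $\B^4$ branched along the pushed-in surface, and $\Sigma(K)$ for its boundary.

Livingston \cite{Liv} asked whether pushed-in Seifert surfaces of equal genus are always isotopic. They are if the Alexander polynomial $\Delta_K$ is trivial, by Conway and Powell \cite[Thm.~1.9]{CP}, and even smoothly so if $K$ is alternating, by Kim, Miller, and Yoo \cite{KMY}. The first counterexamples are due to Hayden, Kim, Miller, Park, and Sundberg \cite{HKMPS}. Many more were found by Feh\'er \cite{Feh} and, through Gauss composition, by Aka, Feller, Miller, and Wieser \cite{AFMW}, who name a topological classification as a future goal \cite[\S5.3]{AFMW}.

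In all three papers the topological obstruction comes from the double branched cover. Our main result says that there is no other obstruction as long as the signature $\sigma(K)$ is not extremal.

\begin{theorem}\label{thm:main}
Let $F_1$ and $F_2$ be Seifert surfaces of genus $g$ for a knot $K$ with $|\sigma(K)|<2g$. Then $F_1$ and $F_2$ are isotopic in $\B^4$ if and only if the identity of $\Sigma(K)$ extends to a homeomorphism $\Sigma(F_1)\to\Sigma(F_2)$. Both statements hold if $2g>\deg\Delta_K$.
\end{theorem}

Here $\deg\Delta_K$ is the span of $\Delta_K$. The assumption on the signature cannot be dropped (Example~\ref{ex:23}).

\subsection{The classification in arithmetic terms}
Suppose that $2g=\deg\Delta_K$. A lift of $S^3\setminus F_i$ to the infinite cyclic cover of the knot exterior defines a lattice $L_i\cong\Z^{2g}$ in the Alexander module $\cA_K$, namely the image of its first homology. It is well-defined up to powers of $t$. Call a prime $\ell$ \emph{exceptional} if $\dim H_1(\Sigma(K);\mathbb F_\ell)\geq 2g-1$, and let $q(x)=\mathrm{lk}(x,x^+)$ be the Seifert quadratic form of $F_1$.

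\begin{theorem}\label{thm:high}
Suppose that $g\geq2$ and $|\sigma(K)|<2g=\deg\Delta_K$, and put $d=[L_1:L_1\cap L_2]$. Then $F_1$ and $F_2$ are isotopic in $\B^4$ if and only if the following holds.
\begin{itemize}
\item[(R)] One of the numbers $\pm d$ is a square modulo every exceptional prime, or one of them is a value of $q$ modulo every exceptional prime.
\end{itemize}
\end{theorem}

Thus counterexamples are rare in higher genus.

\begin{cor}\label{cor:unique}
Let $g\geq2$ and $|\sigma(K)|<2g$. If $H_1(\Sigma(K);\Z)$ can be generated by $2g-2$ elements, for instance if the determinant of $K$ is cube-free, then all Seifert surfaces of genus $g$ for $K$ are isotopic in $\B^4$.
\end{cor}

In genus one we need no assumption on the signature. Write $\Delta_K=1+m(t-2+t^{-1})$ with $m\neq0$. The endomorphism $z=t/(t-1)$ of $\cA_K$ generates the quadratic order $\cO$ of discriminant $D=1-4m$. The $L_i$ are $\cO$-modules, and $L_2=\fa\bar\fa^{-1}L_1$ for a unique fractional ideal of the form $\fa=\prod_{p\mid m}(p,z)^{n_p}$. Changing the lifts multiplies $\fa$ by a power of $z$. By a \emph{divisor} of an ideal we always mean an integral ideal containing it.

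\begin{theorem}\label{thm:one}
Let $F_1$ and $F_2$ be Seifert surfaces of genus one for a knot with $m\neq0$.
\begin{itemize}
\item[(a)] For $D>0$, they are isotopic in $\B^4$ if and only if $\fa$ or $\fa L_1$ is a free $\cO$-module.
\item[(b)] For $D<0$, they are isotopic in $\B^4$ if and only if, for a suitable choice of lifts, either $\fa=\cO$, or $\fa$ is a divisor of $(z)$ and $\fa L_1$ is free.
\end{itemize}
\end{theorem}

If the two surfaces have disjoint interiors, then \cite{AFMW} attaches to them two binary quadratic forms $q_1,q_2$ of discriminant $D$. These are the Klein vectors of the plane $H_1(F_1)\subset H_1(F_1\cup\overline{F_2})\cong\Z^4$. For primitive forms, the obstruction used there applies exactly when $[q_1]^2\neq1$ and $[q_2]^2\neq1$. The complete answer is the following.

\begin{cor}\label{cor:klein}
Two Seifert surfaces of genus one with the same boundary and disjoint interiors are isotopic in $\B^4$ if and only if $q_1$ or $q_2$ represents $1$ or $-1$.
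\end{cor}

We also answer \cite[Problem~7.8]{AFMW}: there are Seifert surfaces of genus one with the same boundary and the same Seifert form that are not topologically isotopic, even if the boundary is allowed to move (Example~\ref{ex:15}). The case that we leave open is $|\sigma(K)|=2g\geq4$.

\subsection{Hermitian forms and Burau reflections}
Conway and Powell \cite{CP} reduce the isotopy problem to an isometry problem for Hermitian forms over $\Z[t^{\pm1}]$; see also \cite{CPP}. Our contribution is to solve that problem for the forms of Seifert surfaces. We work with Trotter's description of S-equivalent Seifert forms as lattices in one Alexander module \cite{Tro}; for its formulation by ideal classes in genus one see \cite{Mil}.

Trotter's elementary moves between lattices are neighbor steps in the sense of Kneser \cite{Kne}. We realize each of them $p$-adically by a unitary reflection with eigenvalue $t$, like those of the Burau representation \cite{Squ}. These reflections are parametrized by the points of affine quadrics. For indefinite forms of rank at least four, strong approximation on the quadrics then produces global isometries. In rank two strong approximation fails, and we use units of real quadratic fields instead. In the definite case we prove rigidity by specializing $t$ to a cube root of unity.

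\subsection*{Organization of the paper}
In \S\ref{sec:prelim}, we introduce Seifert lattices and their Hermitian forms. In \S\ref{sec:burau} and \S\ref{sec:ranktwo}, we solve the isometry problem in rank at least four and in rank two. In \S\ref{sec:knots}, we deduce the results above. Examples follow in \S\ref{sec:examples} and open problems in \S\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}
We put $\Lambda=\Z[t^{\pm1}]$, with the involution $\bar t=t^{-1}$. A subscript $p$ on a module denotes the tensor product with $\Z_p$. The material of this section is essentially in \cite{Tro}.

\subsection{Seifert lattices}
Let $W$ be a finite-dimensional $\Q$-vector space with a bilinear form $V$. Put
\[
\omega(x,y)=V(x,y)-V(y,x),\quad Q(x,y)=V(x,y)+V(y,x),\quad q(x)=V(x,x).
\]
A \emph{Seifert lattice} is a full lattice $L\subset W$ on which $V$ is integral and $\omega$ is unimodular. We assume that one exists. Define $z\in\mathrm{End}(W)$ by $V(x,y)=\omega(zx,y)$, and set
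\[
\bar z=1-z,\qquad \delta=z-\bar z,\qquad m=\det z.
\]
Then $\bar z$ is the $\omega$-adjoint of $z$, and $Q(x,y)=\omega(\delta x,y)$. The Seifert lattices are the $z$-stable lattices that are self-dual for $\omega$. As $Q\equiv\omega$ modulo $2$, the determinant of $Q$ on $L$ is odd. The dual of $L$ for $Q$ is $L^*=\delta^{-1}L$. We call $W$ \emph{nonsingular} if $m\neq0$.

Hensel's lemma, applied to the characteristic polynomial of $z$, gives decompositions
\[
W_p=W_p^+\oplus W_p^0\oplus W_p^-,\qquad L_p=L_p^+\oplus L_p^0\oplus L_p^-,
\]
the first independent of $L$. Modulo $p$, the map $z$ is nilpotent on $L_p^+$, the map $\bar z$ is nilpotent on $L_p^-$, and both are invertible on $L_p^0$. Taking adjoints exchanges the two outer projections. Hence $V$ vanishes on $W_p^+$ and on $W_p^-$, both are orthogonal to $W_p^0$, and $\omega$ pairs $L_p^+$ perfectly with $L_p^-$. So does $Q$, since $\delta$ is invertible on $L_p^\pm$. We have $W_p^+\neq0$ if and only if $p\mid m$.

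Two Seifert lattices $L,L'$ are \emph{related} if $L_p^0=L_p'^0$ for all $p$. The lattices related to $L$ are obtained by replacing finitely many $L_p^+$ by arbitrary $z$-stable lattices in $W_p^+$, and the corresponding $L_p^-$ by their duals. If a single $L_p^+$ is enlarged (or shrunk) by index $p$, we speak of an upward (or downward) \emph{step at $p$}.

The map $z$ is nilpotent on finite subquotients of $W_p^+$, so their composition factors have order $p$. Passing through $L_p^+\cap L_p'^+$, we see that related lattices are joined by a chain with exactly $v_p(d)$ steps at each $p$, where
\[
d=[L:L\cap L'].
\]

\subsection{The Hermitian form}\label{ss:herm}
Put $P=W\otimes\Lambda$ and $P_L=L\otimes\Lambda$; we also use the latter notation for $\Z_p$-lattices. For $x,y\in W$ let
\[
h(x,y)=V(x,y)-tV(y,x)=\omega((z+t\bar z)x,y).
\]
Extend $h$ to $W\otimes\Q(t)$, linearly in the first variable and antilinearly in the second. The form $(1-t^{-1})h$ is Hermitian. The duals of $P$ and $P_L$ for $h$ are $P^\#=(z+t\bar z)^{-1}P$ and $P_L^\#=(z+t\bar z)^{-1}P_L$.

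Let $G$ be the group of isometries of $(P,h)$ that act trivially on $P^\#/P$. For related lattices we write
\[
L\approx L'\quad\text{if }\gamma P_L=P_{L'}\text{ for some }\gamma\in G.
\]

Now let $W$ be nonsingular. Then $T=-z\bar z^{-1}$ is an isometry of $V$. Multiplying by $z+t\bar z$ and substituting $T$ for $t$ identifies $P^\#/P$ with $W$. In particular $t^{-1}T\in G$, so $L\approx TL$. The polynomial $\det(z+t\bar z)$ takes the value $1$ at $t=1$, so it is non-zero modulo every prime and $P_L^\#/P_L$ has no $\Z$-torsion. We obtain
\begin{equation}\label{eq:module}
P_L^\#/P_L\cong\cA:=L[T^{\pm1}]=L[z^{-1},\bar z^{-1}]\subset W,\qquad \cA_p=W_p^+\oplus L_p^0\oplus W_p^-.
\end{equation}
Thus two Seifert lattices are related exactly when they have the same module $\cA$. For related lattices we write $L\approx_2L'$ if there is an isometry $\tau$ of $(W,q)$ with
\[
\tau L=L'\quad\text{and}\quad(\tau-1)L^*\subset\cA .
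\]
In \S\ref{sec:knots}, the relation $\approx$ will correspond to isotopy and $\approx_2$ to homeomorphism of double branched covers.

\section{Burau reflections}\label{sec:burau}
For $x\in W$ or $x\in W_p$ with $q(x)\neq0$, put
\[
\rho_x(y)=y-\frac{h(y,x)}{q(x)}\,x,\qquad r_x(y)=y-\frac{Q(y,x)}{q(x)}\,x.
\]
Both maps depend only on the line through $x$. Since $h(x,x)=(1-t)q(x)$, the map $\rho_x$ sends $x$ to $tx$ and fixes its $h$-orthogonal complement. It is therefore an isometry of determinant $t$. For $x\in W$ the formula shows that $\rho_x\in G$.

\subsection{Local moves}
\begin{lem}\label{lem:flype}
Let $M$ be a lattice in $W_p$, and let $x\in M$ satisfy $q(x)\neq0$ and $V(x,M)\subset q(x)\Z_p$. Then $\rho_xP_M=P_{r_xM}$. The same holds over $\Z$.
\end{lem}
\begin{proof}
We have $M=\Z_px\oplus\{y\in M:V(x,y)=0\}$. The map $\rho_x$ equals $-t\,r_x$ on the first summand and $r_x$ on the second.
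\end{proof}

In particular, $\rho_x$ preserves $P_{L_p}$ if $L$ is a Seifert lattice, $x\in L_p$, and $q(x)$ is a unit.

\begin{lem}\label{lem:step}
Let $L'$ arise from $L$ by an upward step at $p$, and let $c\in p\Z_p^\times$. There is $x\in W_p^+\oplus W_p^-$ with $q(x)=c$, $r_xL_p=L'_p$, and $\rho_xP_{L_p}=P_{L'_p}$.
\end{lem}
\begin{proof}
Write $L_p'^+=L_p^++\Z_p\,e/p$. Then $e$ is primitive in $L_p^+$ and $ze\in pL_p^+$. Choose $f\in L_p^-$ with $Q(e,f)=c/p$, and put $x=e+pf$. Then $q(x)=c$ and $zx\in pL_p$, so Lemma~\ref{lem:flype} applies. The lattice $L_p$ is the sum of $\langle e,f\rangle$ and its $Q$-orthogonal complement. The reflection $r_x$ fixes this complement, and $r_xe=-pf$ and $r_xf=-e/p$. Hence $r_xL_p$ is the sum of $L_p'^+$, $L_p^0$, and the dual of $L_p'^+$. This is $L'_p$.
\end{proof}

For the rest of this section let $\dim W\geq4$. Then $q$ takes every non-zero value on each $W_p$. Call $\ell$ \emph{exceptional} if $Q$ has rank at most one on $L/\ell L$. Such a prime is odd and has $W_\ell^\pm=0$. So related lattices have the same finite set of exceptional primes, and they agree at these primes. At any other prime $p$, the form $q$ takes all unit values on $L_p$, by Hensel's lemma.

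\begin{lem}\label{lem:plane}
Let $\ell$ be exceptional and $c\in\Q_\ell^\times$. There are $x,y\in W_\ell$ with $q(x)=q(y)=c$ such that $\rho_x\rho_y$ preserves $P_{L_\ell}$.
\end{lem}
\begin{proof}
By rescaling, it suffices to have $q(x)$ and $q(y)$ in the square class of $c$. Take $x$ primitive in $L_\ell$ with $q(x)$ in this class. Choose $y_0\in L_\ell$ with $\omega(x,y_0)=1$ and let $\Pi=\langle x,y_0\rangle$. Then
\[
\det V|_\Pi=\tfrac14(1+\det Q|_\Pi)\equiv\tfrac14\pmod\ell
\]
is the square of a unit. The vector $y=y_0-V(x,y_0)q(x)^{-1}x$ satisfies $V(x,y)=0$ and $q(x)q(y)=\det V|_\Pi$. So $q(y)$ has the right square class.

Write $\rho_x\rho_y(w)=w-\pi(w)$. Since $h(y,x)=V(y,x)$, we have
\[
\pi(w)=\frac{h(w,y)}{q(y)}\,y+\Big(h(w,x)-\frac{h(w,y)}{q(y)}V(y,x)\Big)\frac{x}{q(x)}.
\]
Hence $V(\pi(w),u)=h(w,u)$ for $u=x,y$, and so for all $u\in\Pi$. As $V|_\Pi$ is unimodular, $\pi$ maps $P_{L_\ell}$ into $P_\Pi$. Thus $\rho_x\rho_y$ is integral, and its determinant $t^2$ is a unit.
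\end{proof}

\subsection{Lattices of rank at least four}
Strong approximation for quadrics \cite[104:3]{OM} says the following. If $q$ is indefinite, $\dim W\geq4$, and $c\in\Q^\times$, then the rational solutions of $q(x)=c$ are dense in the solutions over the finite adeles.

\begin{lem}\label{lem:approx}
Let $q$ be indefinite, and fix $c_1,\dots,c_k\in\Q^\times$ and $\varepsilon_1,\dots,\varepsilon_k\in\{\pm1\}$. Suppose that for every $p$ there are $x_{i,p}\in W_p$ with $q(x_{i,p})=c_i$ such that $\rho_{x_{1,p}}^{\varepsilon_1}\cdots\rho_{x_{k,p}}^{\varepsilon_k}$ maps $P_{L_p}$ onto $P_{L'_p}$. Then $L\approx L'$.
\end{lem}
\begin{proof}
Almost every $p$ is non-exceptional and satisfies $L_p=L'_p$ and $c_i\in\Z_p^\times$ for all $i$. At such a prime there are solutions $x_{i,p}\in L_p$, and all of them have the required property. At each remaining prime the property is open, because the product and its inverse have bounded degree in $t$ and their coefficients depend continuously on the vectors. So there are $x_i\in W$ that have the property at all primes at once.
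\end{proof}

\begin{theorem}\label{thm:rankfour}
Let $\dim W\geq4$, let $q$ be indefinite, and let $L,L'$ be related. Consider condition \textup{(R)} of Theorem~\ref{thm:high} for $d=[L:L\cap L']$ and the form $q|_L$.
\begin{itemize}
\item[(a)] If \textup{(R)} holds, then $L\approx L'$.
\item[(b)] If $W$ is nonsingular and $L\approx_2L'$, then \textup{(R)} holds.
\end{itemize}
\end{theorem}
\begin{proof}
(a) First suppose that $L$ and $L'$ are joined by two steps at one prime $p$. We apply Lemma~\ref{lem:approx} with $c_1=c_2=p$, with exponents given by the directions of the steps. At $p$ we use Lemma~\ref{lem:step}. At the other non-exceptional primes we use lattice vectors. At an exceptional prime we use the same vector twice if the exponents differ, and Lemma~\ref{lem:plane} if they agree. Hence $L\approx L'$.

In general let $d_0$ be the square-free part of $d$, and let $L''$ arise from $L$ by one upward step at each prime dividing $d_0$. Then $L''$ and $L'$ are joined by an even number of steps at every prime, so $L''\approx L'$. It remains to show that $L\approx L''$. Let $c=\pm d_0$, with the sign given by (R). At each non-exceptional prime, some $\rho_x$ with $q(x)=c$ maps $P_{L_p}$ onto $P_{L''_p}$: we use Lemma~\ref{lem:step} if $p\mid d_0$, and a lattice vector otherwise. Note that $c$ is a unit at the exceptional primes.

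If $c$ is a value of $q$ modulo every exceptional $\ell$, it is a value on $L_\ell$, and Lemma~\ref{lem:approx} applies with a single reflection. If $c$ is a square modulo every exceptional $\ell$, we use $\rho_x\rho_y^{-1}$ with $q(x)=c$ and $q(y)=1$. We take $y$ in the lattice at the non-exceptional primes, and $x=\sqrt c\,y$ at the exceptional ones.

(b) Let $\tau$ be as in the definition of $\approx_2$, and let $\theta$ be the spinor norm, normalized by $\theta(r_x)=q(x)$. Fix $p$. By Lemma~\ref{lem:step}, a product $\tau_p$ of $v_p(d)$ reflections maps $L_p$ onto $L'_p$, where each reflecting vector $x$ lies in $W_p^+\oplus W_p^-$ and has $q(x)=p$. Then $\tau'=\tau_p^{-1}\tau$ preserves $L_p$, and
\[
(\tau'-1)L_p^*\subset L_p^*\cap\cA_p=L_p.
\]

Let $p$ be odd. The last inclusion shows that $\tau'$ is trivial on the radical $(pL_p^*\cap L_p)/pL_p$ of $L_p/pL_p$. On the quotient by the radical it is a product of reflections, by the Cartan--Dieudonn\'e theorem. Hence $\tau'$ is a product of reflections in lattice vectors of unit norm and an isometry that is unipotent modulo $p$. The latter lies in a pro-$p$ group of isometries, so it is a square and has trivial determinant and spinor norm. In particular $\theta(\tau')$ is a unit up to squares.

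This also holds for $p=2$. Indeed, $L_2$ is even unimodular of even rank, so its Clifford algebra is Azumaya over $\Z_2$, and every automorphism of that algebra is conjugation by a unit.

It follows that $\theta(\tau)=\pm d$ up to rational squares. At an exceptional prime $\ell$ we have $\tau'=\tau$, and the unit values of $q$ on $L_\ell$ lie in at most one square class. By the factorization above, $\theta(\tau)$ is a square modulo $\ell$ if $\det\tau=1$, and a value of $q$ modulo $\ell$ if $\det\tau=-1$.
\end{proof}

\section{Lattices of rank two}\label{sec:ranktwo}
\subsection{Setup and notation}
Let $\dim W=2$ and $m\neq0$. Then $z\bar z=m$ and $\delta^2=D=1-4m$. Put $\cO=\Z[z]$ and $E=\Q[z]$, with norm $\Nm$. The space $W$ is free over $E$ on any $x$ with $q(x)\neq0$, and
\[
\omega(ax,bx)=q(x)\frac{a\bar b-\bar ab}{\delta},\qquad q(ax)=\Nm(a)q(x),\qquad r_x(ax)=-\bar ax.
\]
The group $E^\times$ acts on $(P,h)$ by similitudes and normalizes $G$. By Lemma~\ref{lem:flype}, $\rho_x$ preserves $P_{\cO x}$. A Seifert lattice is free over $\cO$ if and only if $q$ represents $\pm1$ on it, since $q(x)=\omega(zx,x)$. It is locally free at $p$ whenever $p^2\nmid D$, as $\cO_p$ is then maximal.

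For $p\mid m$ let $\fp_p=(p,z)$. Then $\fp_p\bar\fp_p=(p)$ and $(z)=\prod\fp_p^{v_p(m)}$. The lattices related to $L$ are
\[
L'=\fa\bar\fa^{-1}L,\qquad \fa=\prod_{p\mid m}\fp_p^{n_p},\qquad\text{where }L_p'^+=p^{n_p}L_p^+ .
\]
We keep this notation throughout the section. Multiplying $\fa$ by $z$ replaces $L'$ by $TL'\approx L'$.

\begin{theorem}\label{thm:ranktwo}
The following hold.
\begin{itemize}
\item[(a)] If $L\approx_2L'$, then $\fa$ or $\fa L$ is free.
\item[(b)] If $\fa$ is a divisor of $(z)$ and $\fa L$ is free, then $L\approx L'$.
\item[(c)] If $D>0$, and $\fa$ or $\fa L$ is free, then $L\approx L'$.
\item[(d)] Suppose that $D<0$, that $\fa$ is a divisor of $(z)^2$, and that $L\approx L'$. Then either $\fa$ is a power of $(z)$, or $\fa L$ is free and some $z^j\fa$ is a divisor of $(z)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
(a) An invertible ideal $\fb=\bar\fb$ that is trivial at all primes $\ell\mid D$ is generated by a rational number. For $\ell\mid D$ we have $\cA_\ell=L_\ell$. The isometry $\tau$ is either multiplication by some $u\in E$ of norm one or a reflection.

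In the first case $(u-1)/\delta$ preserves $L_\ell$ for $\ell\mid D$, so it lies in the maximal order of $E_\ell$. Hence $u-1$ is a topologically nilpotent element of $\cO_\ell$, and $\xi=1+u$ is a unit of $\cO_\ell$. We have $u=\xi/\bar\xi$. The equation $uL=L'$ shows that $\fb=\xi^{-1}\fa$ equals $\bar\fb$. So $\fa$ is free.

In the second case write $\tau=r_x$ with $x$ primitive in $L$. As $Q(L^*,x)=\Z$, we get $x/q(x)\in L_\ell$ for $\ell\mid D$. So $q(x)$ is a unit there and $L_\ell=\cO_\ell x$. Write $\fa L=\fb x$. Then $r_xL=\bar\fa^{-1}\bar\fb x$ and $L'=\bar\fa^{-1}\fb x$. So $\fb=\bar\fb$, and $\fa L$ is free.

(b) Write $L=\fa^{-1}x$, so that $x\in L'=\bar\fa^{-1}x$. We have $V(x,L')=\omega(x,\bar zL')\subset\omega(x,\cO x)=q(x)\Z$. Lemma~\ref{lem:flype} gives
\begin{equation}\label{eq:transfer}
\rho_xP_{\bar\fa^{-1}x}=P_{\fa^{-1}x}.
\end{equation}
This identity holds for every $x$ with $q(x)\neq0$ and every divisor $\fa$ of $(z)$.
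\end{proof}

For (c) we need to adjust a generator of $\fa$ at the primes where $\cO$ is not maximal.

\begin{lem}\label{lem:adjust}
Let $\fa=(\xi)$, and let $M\geq1$ be an integer such that $\ell^2\mid D$ for all primes $\ell\mid M$. There is $j$ with $z^j\xi\in\Z_\ell^\times(1+M\cO_\ell)$ for all $\ell\mid M$.
\end{lem}
\begin{proof}
The element $\xi$ is a unit at these primes. The group $\cO_\ell^\times/\Z_\ell^\times(1+\ell^i\cO_\ell)$ has order $\ell^i$, with representatives $1+c\delta$ for $c$ modulo $\ell^i$. Since $\ell^2\mid\delta^2$, taking $\ell$-th powers raises the valuation of $c$ by exactly one. So $z=(1+\delta)/2$ generates this group, and we conclude by the Chinese remainder theorem.
\end{proof}

\subsection{Square discriminants}
We prove (c) for $D=N^2$. Write $N=2k+1$, so that $m=-k(k+1)$, and put
\[
\varphi=k+1-kt,\qquad s=t+t^{-1},\qquad\Delta=\varphi\bar\varphi=1+m(s-2).
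\]
Then $\Z[s]/(\Delta)=\Z[1/m]$, and $s+2=-N^2/m$ in this ring. Let $e,f$ be eigenvectors of $z$ with eigenvalues $k+1$ and $-k$. They are isotropic, and $h(e,f)=\omega(e,f)\varphi$ and $h(f,e)=-\omega(e,f)t\bar\varphi$. The dual $P^\#$ has the basis $e/\varphi$, $f/\bar\varphi$. In the basis $e,f$, a matrix $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$ is an isometry if and only if
\begin{equation}\label{eq:isom}
a\bar c\varphi=t\bar ac\bar\varphi,\qquad b\bar a'\varphi=t\bar ba'\bar\varphi,\qquad a\bar a'\varphi-t\bar bc\bar\varphi=\varphi.
\end{equation}

Suppose that $\fa=(\xi)$. Then $L'=uL$, where $u=\xi/\bar\xi=\mathrm{diag}(r,r^{-1})$ and $r\in\Z[1/m]^\times$. By Lemma~\ref{lem:adjust} we may assume that $r\equiv1$ modulo $N^4$. So there are $A,A'\in1+N^2(s+2)\Z[s]$ that reduce to $r$ and $r^{-1}$ modulo $\Delta$. By Gauss's lemma, $AA'-1=N^2(s+2)\Delta C$ with $C\in\Z[s]$. The matrix
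\[
\gamma=\begin{pmatrix}A&N(1+t)\bar\varphi\\ NC(1+t^{-1})\varphi&A'\end{pmatrix}
\]
satisfies \eqref{eq:isom}, has determinant $1$, and is the identity modulo $N$. Taking $e,f$ primitive in $L$, we have $NL\subset\langle e,f\rangle\subset L$, so $\gamma$ preserves $P_L$. It acts on $P^\#/P$ as $u$. Hence $u\gamma^{-1}$ lies in $G$ and maps $P_L$ onto $P_{L'}$.

Suppose that $\fa L=\cO x$. Scale $e,f$ so that $x=e+f$; then $N\langle e,f\rangle\subset\cO x\subset\langle e,f\rangle$. The integer $d=\prod p^{|n_p|}$ is a unit modulo $N^2\Delta$, so there is $A\in d\,\Z[s]$ with $A\equiv1$ modulo $N^2\Delta$. Put $C=1+m(s+2)(A^2-1)/\Delta$ and
\[
\gamma=\frac1N\begin{pmatrix}k(1+t)A&t\bar\varphi\\-\varphi C&(k+1)(1+t)A\end{pmatrix}.
\]
Since $C\Delta-m(s+2)A^2=N^2$, this matrix satisfies \eqref{eq:isom}. With $1$ in place of $A$ and $C$ it is the matrix of $\rho_x$. So the columns of $\gamma-\rho_x$ are divisible in $\Lambda$ by $N\varphi$ and $N\bar\varphi$, respectively. It follows that $\gamma\in G$, and that $\gamma P_{L_p}\subset P_{L'_p}$ for $p\nmid m$, where $L_p=L'_p=\cO_px$.

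For $p\mid m$, the lattices $L_p$ and $L'_p$ are $\langle p^{-n_p}e,f\rangle$ and $\langle e,p^{-n_p}f\rangle$ in some order. The inclusion holds here too, because $\gamma$ has $p$-integral entries and its diagonal is divisible by $d$. Finally $\gamma P_L=P_{L'}$, since $h$ has the same determinant on $P_L$ and $P_{L'}$. \qed

\subsection{Positive non-square discriminants}
Now $E$ is a real quadratic field. Put $\bT=E^\times/\Q^\times$ and $\bT_p=E_p^\times/\Q_p^\times$. Let $C_p\subset\bT_p$ be compact open subgroups, equal to the image of $\cO_p^\times$ for $p\nmid D$. Let $C=\prod C_p$, and let $\bT_{\mathbb A}\supset\bT$ be the restricted product of the $\bT_p$. For $\alpha\in\bT_{\mathbb A}$ put $\supp\alpha=\{p:\alpha_p\notin C_p\}$. A pair $(\alpha,\beta)$ is \emph{disjoint} if the two supports are disjoint. For $a\in\bT$ and $U\subset\prod_{p\in S}C_p$, we write $a\in U$ if $(a)_{p\in S}\in U$.

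The next lemma replaces strong approximation. Its use of units and of auxiliary primes with coprime periods is modeled on arguments for the congruence subgroup problem \cite{BMS,Vas}.

\begin{lem}\label{lem:connect}
For each $\alpha\in\bT_{\mathbb A}/C$ let $U(\alpha)$ be an open subgroup of $\prod_{p\in\supp\alpha}C_p$. Let $\sim$ be an equivalence relation on disjoint pairs in $\bT_{\mathbb A}^2$ such that, for $a,b\in\bT$,
\begin{equation}\label{eq:moves}
(\alpha,\beta)\sim(a\alpha,\beta)\ \text{ if }a\in U(\beta),\qquad(\alpha,\beta)\sim(\alpha,b\beta)\ \text{ if }b\in U(\alpha).
\end{equation}
Then $(\alpha,\beta)\sim(a\alpha,b\beta)$ for all $a,b\in\bT$ for which both pairs are disjoint.
\end{lem}
\begin{proof}
We first produce auxiliary primes. Let $S$ be a finite set of primes disjoint from $\supp\alpha$, and let $U\subset\prod_{p\in S}C_p$ be an open subgroup. Call a split prime $\ell\notin S$ with $\ell\nmid D$ \emph{available} for $(\alpha,U)$ if $\supp(a\alpha)=\{\ell\}$ for some $a\in\bT$ with $a\in U$.

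Let $H/E$ be the class field of the finite group $\bT_{\mathbb A}/\bT(U\times\prod_{p\notin S}C_p)$. It is totally real. If $2\notin S$, then $H/\Q$ is unramified at $2$, as $D$ is odd. Almost every degree one prime of $E$ whose Frobenius is the class of $\alpha$ lies over an available prime. Chebotarev's theorem gives the following.
\begin{itemize}
\item[(A)] If $r$ is an odd prime or $r=4$, infinitely many available primes satisfy $\ell\not\equiv1\pmod r$. Indeed, $H$ contains no primitive $r$-th root of unity.
\item[(B)] Let $2\notin S$, and let $\nu\in\Q$ be negative and a square in $\Q_2$. Then there are infinitely many available primes $\ell\equiv3\pmod4$ modulo which $\nu$ is a square. Indeed, none of $-1$, $\nu$, $-\nu$ is a square in $H$.
\end{itemize}
For an available prime, $c\mapsto c/\bar c$ identifies $C_\ell$ with $\Z_\ell^\times$.

\emph{Step 1.} Let $\epsilon\in\bT\cap C$ have infinite order; a power of the fundamental unit will do. We claim that $(\epsilon^2\alpha,\beta)\sim(\alpha,\beta)$ for every disjoint pair. By \eqref{eq:moves}, the class of $(\epsilon^k\alpha,\beta)$ is a periodic function of $k\in\Z$. This function does not change if $\beta$ is multiplied by some $b\in U(\alpha)$. So for every $\ell$ available for $(\beta,U(\alpha))$, it has a period of the form $(\ell-1)\ell^i$. By (A), its least period divides $2$.

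\emph{Step 2.} For a finite set $S$, let $U_S$ be the closure of $\epsilon^{2\Z}$ in $\prod_{p\in S}C_p$. This subgroup is open, because each $C_p$ has an open subgroup isomorphic to $\Z_p$, the element $\epsilon$ has infinite order in each factor, and the primes are distinct. By Step 1 and \eqref{eq:moves},
\[
(\alpha,\beta)\sim(a\alpha,\beta)\quad\text{if }\supp\beta\subset S\text{ and }a\in U_S.
\]
The gain is that $U_S$ depends only on $S$.

\emph{Step 3.} Let $(\alpha,\beta)$ and $(\alpha,b\beta)$ be disjoint pairs whose supports avoid $2$. We claim that they are equivalent. We may multiply $b$ by any element of $\bT$ that lies in $U(\alpha)$. By weak approximation we may therefore assume that $\nu=\Nm(b)$, which is defined up to squares, is negative and a square in $\Q_2$, and that $b\in C_2$. Put $S=\supp\beta\cup\supp b$.

The class of $(\alpha,b^k\beta)$ is a periodic function of $k$. By Step 2, it does not change if $\alpha$ is multiplied by some $a\in U_S$. So for every $\ell$ available for $(\alpha,U_S)$ it has a period $o_\ell\ell^i$, where $o_\ell$ is the order of $b/\bar b=b^2/\nu$ in $\mathbb F_\ell^\times$. By (A), the least period has no odd prime factor. For almost all $\ell$ as in (B), the element $b^2/\nu$ is a square in a group whose order is twice an odd number, so $o_\ell$ is odd. Hence the least period is $1$.

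\emph{Step 4.} By weak approximation, two moves \eqref{eq:moves} make the supports of a disjoint pair avoid any given finite set. So we may assume that the supports of $\alpha,\beta,a\alpha,b\beta$ are pairwise disjoint and avoid $2$. The hypotheses are symmetric in the two entries. Thus Step 3 gives $(\alpha,\beta)\sim(\alpha,b\beta)\sim(a\alpha,b\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}\textup{(c)} for non-square $D$]
Fix $0\neq x\in W$, a generator of $\fa L$ if this module is free, and put $\rho=\rho_x$. We consider families, indexed by the primes, of $\Z_p[t^{\pm1}]$-lattices in $W_p\otimes\Lambda$, each taken up to scaling by $\Q_p^\times$. The groups $G$ and $\bT$ act on such families. It suffices to show that $P_L$ and $P_{L'}$ define families in the same $G$-orbit. Indeed, comparing determinants of $h$ then shows that all scaling factors are units.

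If $L_p$ is free over $\cO_p$, let $R_p=P_{\cO_px}$ and let $C_p$ be the image of $\cO_p^\times$. Otherwise let $R_p=P_{L_p}$, and let $C_p$ be the open subgroup of those $c$ in the image of $\cO_p^\times$ for which $\rho c\rho^{-1}$ fixes $R_p$. In both cases $C_p$ and $\rho C_p\rho^{-1}$ fix $R_p$. To a disjoint pair we attach the family
\[
R(\alpha,\beta)_p=\begin{cases}\alpha_pR_p&\text{if }\beta_p\in C_p,\\ \rho\beta_p\rho^{-1}R_p&\text{if }\alpha_p\in C_p.\end{cases}
\]
Stabilizers of lattices in $\bT_p$ are open. So for suitable groups $U(\cdot)$ we have $R(a\alpha,\beta)=aR(\alpha,\beta)$ for $a\in U(\beta)$, and $R(\alpha,b\beta)=\rho b\rho^{-1}R(\alpha,\beta)$ for $b\in U(\alpha)$. Note that $\rho b\rho^{-1}\in bG$. Lemma~\ref{lem:connect} therefore applies to the relation
\[
(\alpha,\beta)\sim(a\alpha,b\beta)\quad\text{if }a,b\in\bT\text{ and }R(a\alpha,b\beta)\in ab\,G\,R(\alpha,\beta).
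\]

For an arbitrary pair $(\alpha,\beta)$, choose $a,b\in\bT$ such that $(a\alpha,b\beta)$ is disjoint, and let $[\alpha,\beta]$ be the $G$-orbit of $(ab)^{-1}R(a\alpha,b\beta)$. By the lemma this orbit is independent of the choice. It depends only on $\alpha$ and $\beta$ modulo $C$, and
\begin{equation}\label{eq:equiv}
[a\alpha,b\beta]=ab\,[\alpha,\beta]\qquad(a,b\in\bT).
\end{equation}

For $p\mid m$, let $\pi_p\in\bT_p\subset\bT_{\mathbb A}$ be a local generator of $\fp_p$. We have $\bar\pi_p=\pi_p^{-1}$ in $\bT_p$, so \eqref{eq:transfer} gives $\rho\pi_p\rho^{-1}R_p=\pi_p^{-1}R_p$. Choosing $a,b$ such that the supports of $a\alpha$ and $b\beta$ avoid $p$, we get $[\alpha,\beta\pi_p]=[\alpha\pi_p^{-1},\beta]$ for all $\alpha,\beta$.

Put $\mu=\prod\pi_p^{n_p}$, and let $\lambda\in\bT_{\mathbb A}$ be such that $R(\lambda,1)$ is the family of $P_L$. Then $R(\lambda\mu^2,1)$ is the family of $P_{L'}$, and we have shown that
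\[
[\lambda\mu^2,1]=[\lambda\mu,\mu^{-1}].
\]
If $\fa L=\cO x$, we can take $\lambda=\mu^{-1}$. The right-hand side is then $[1,\lambda]$, which is the orbit of $\rho P_L$ and hence of $P_L$. If $\fa=(\xi)$, then by Lemma~\ref{lem:adjust} we may assume that $\mu\in\xi C$. The right-hand side is then $[\lambda\xi,\xi^{-1}]$, which equals $[\lambda,1]$ by \eqref{eq:equiv}.
\end{proof}

\subsection{Negative discriminants}\label{ss:negative}
We prove (d). We may assume that $m\geq2$ and, changing the sign of $V$, that $q$ is positive definite. Let $\gamma\in G$ map $P_L$ onto $P_{L'}$, and let $\zeta=e^{2\pi i/3}$. Setting $t=\zeta$ gives an isometry $\gamma(\zeta)\colon L\otimes\Z[\zeta]\to L'\otimes\Z[\zeta]$ for the Hermitian form
\[
\kappa=\frac{h}{1-\zeta}=\frac12Q+\frac{i}{2\sqrt3}\,\omega .
\]

\emph{Step 1: short vectors.} Let $e_1,e_2$ be a reduced basis of $L$, so that $q=ax^2+bxy+cy^2$ with $|b|\leq a\leq c$. The number $w=\kappa(e_2,e_1)/a$ satisfies $|\mathrm{Re}\,w|\leq\frac12$ and $|\mathrm{Im}\,w|=1/(2\sqrt3a)$. The norm of $y_1e_1+y_2e_2$ is
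\[
a|y_1+wy_2|^2+(c-a|w|^2)|y_2|^2,
\]
and $c-a|w|^2\geq2c/3$. If $y_2$ is neither zero nor a unit, then $|y_2|^2\geq3$ and the norm exceeds $c$. If $y_2=1$, the norm is at least $c$, because $0$ is a point of $\Z[\zeta]$ closest to $-w$. So the successive minima are $a$ and $c$.

If $a\geq2$, all points closest to $-w$ are real. If $a=1$, then $c=m>1$ and there are three closest points. The corresponding vectors are permuted cyclically by $\rho_{e_1}(\zeta)$, and $\rho_{e_1}$ preserves $P_L$.

Apply this to the preimage under $\gamma(\zeta)$ of a reduced basis of $L'$, after composing $\gamma$ with a power of $\rho_{e_1}$ if $a=1$. We find bases $x_1,x_2$ of $L$ and $x_1',x_2'$ of $L'$, and cube roots of unity $\eta_1,\eta_2$, with $\gamma(\zeta)x_i=\eta_ix_i'$.

\emph{Step 2: arranging $\eta_1=\eta_2$.} If $\eta_1=\eta_2$, put $\fc=\cO$, $L''=L$, and $\gamma'=\gamma$. Otherwise number the vectors so that $\eta_1=\zeta\eta_2$. Then
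\[
V(x_1,x_2)-\zeta V(x_2,x_1)=\zeta V(x_1',x_2')-\zeta^2V(x_2',x_1').
\]
Comparing the coefficients of $1$ and $\zeta$ gives $\omega(x_1,x_2)=3V(x_1,x_2)+\omega(x_1',x_2')$. Both values of $\omega$ are $\pm1$, so $V(x_1,x_2)=0$. Hence $zx_1=\pm q(x_1)x_2$ and $m=q(x_1)q(x_2)$. For the divisor $\fc=(q(x_1),z)$ of $(z)$ this means that
\begin{equation}\label{eq:triangular}
L=q(x_1)^{-1}\fc\,x_1=\bar\fc^{-1}x_1 .
\end{equation}
In particular $\fc^{-1}L$ is free. Put $L''=r_{x_1}L=\fc^{-1}\bar\fc L$ and $\gamma'=\gamma\rho_{x_1}^{-1}$. Then $\gamma'(\zeta)$ sends the basis $x_1,r_{x_1}x_2$ of $L''$ to $\eta_2x_1',\eta_2x_2'$.

In both cases $\gamma'\in G$ maps $P_{L''}$ onto $P_{L'}$, and $\gamma'(\zeta)=\zeta^{-j}u$ for a rational map $u$ with $uL''=L'$. Here $j$ is defined modulo $3$. The map $u$ preserves $V$, so it is an element of $E$ of norm one. We also have $L'=\fb\bar\fb^{-1}L''$, where $\fb=\fa\fc=\prod\fp_p^{k_p}$ is a divisor of $(z)^3$.

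\emph{Step 3: a congruence.} The isometry $u^{-1}\gamma'$ of $P_{L''}$ is congruent to $t^{-j}$ modulo $t^2+t+1$. By duality the same holds on $P_{L''}^\#$. It acts on $\cA=L''[1/m]$ as $u^{-1}$, and $T+1+T^{-1}=(3m-1)/m$. So $u'=T^{-j}u$ satisfies $(u'-1)\cA\subset(3m-1)\cA$. Taking determinants,
\[
2-\mathrm{Tr}(u')=\Nm(u'-1)\in(3m-1)^2\,\Z[1/m].
\]
This number lies in $[0,4]$, and its denominator divides $d_j=\prod p^{|k_p-jv_p(m)|}$. We have $d_1,d_2\leq m^2$ and $d_0d_3=m^3$. So we can choose $j$ in its residue class with $d_j\leq m^2$. Since $4m^2<(3m-1)^2$, we get $u'=1$. Hence $\fa=z^j\fc^{-1}$, which proves (d). \qed

\section{Knot theory: from lattices to isotopies}\label{sec:knots}
\subsection{Setup: the exterior of a pushed-in surface}
Let $F$ be a Seifert surface for $K$. Then $H=H_1(F;\Z)$ with $V(x,y)=\mathrm{lk}(x,y^+)$ is a Seifert lattice. Let $X_K$ be the knot exterior and $X_F$ the exterior of the pushed-in surface; we have $\pi_1(X_F)\cong\Z$. We recall the standard computation of the intersection form \cite{Ko}.

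Cutting $X_F$ along the trace of the push gives a four-ball $B$, which contains $Y=S^3\setminus\nu F$ in its boundary. The infinite cyclic cover is the union of the copies $t^iB$, where $t$ moves in the positive normal direction of $F$. Capping off curves of $F$ in $B$ and in $tB$ identifies $H_2(X_F;\Lambda)$ with $P_H$. Moreover $H_2(X_F,X_K;\Lambda)=H_1(Y)\otimes\Lambda$, by Mayer--Vietoris.

Identify $H_1(Y)$ with $H$ so that linking with $H$ becomes $\omega$. Then $x^-=zx$ and $x^+=-\bar zx$. So the map from absolute to relative homology is $z+t\bar z$, and the intersection form is $(1-t^{-1})h$. The sequence of the pair $(X_F,X_K)$ thus reads
\begin{equation}\label{eq:ses}
0\to P_H\to P_H^\#\to\cA_K\to0,
\end{equation}
and $(z+t\bar z)^{-1}H$ maps onto the image of $H_1(Y)$ in $\cA_K$.

The cokernel of the intersection form is $H_1(\partial X_F;\Lambda)=\cA_K\oplus(\Lambda/(t-1))^{2g}$. Its summand $\cA_K$ is the image of $1-t$, that is, $P_H^\#/P_H$. On this summand $(1-t^{-1})h$ induces, up to sign, the Blanchfield form of $K$ \cite[\S3, \S5]{CP}. As $1-t$ is invertible on $\cA_K$, the pairing on $\cA_K$ given by $h$ modulo $\Lambda$ does not depend on $F$.

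\begin{theorem}[Conway--Powell {\cite[Thm.~1.3]{CP}}]\label{thm:CP}
Two Seifert surfaces $F_1,F_2$ of the same genus for $K$ are isotopic in $\B^4$ if and only if there is an isometry $P_{H_1(F_1)}\to P_{H_1(F_2)}$ that induces the identity of $\cA_K$ through \eqref{eq:ses}.
\end{theorem}

The cited theorem is the if-part. The only-if-part is the naturality of \eqref{eq:ses}. Let $U$ be the Seifert lattice with matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and note that $P_U^\#=P_U$. The following is a form of Trotter's results \cite{Tro}.

\begin{prop}\label{prop:trotter}
Let $F_1,F_2$ have genus $g$, and put $2k=2g-\deg\Delta_K$. The space $W=\cA_K\otimes\Q$ carries a nonsingular form $V$ and related Seifert lattices $L_1,L_2$ with $\cA=\cA_K$, such that there are isometries $P_{H_1(F_i)}\cong P_{L_i\oplus U^k}$ compatible with \eqref{eq:ses} and \eqref{eq:module}. For $k=0$, the $L_i$ are the lattices of the introduction, and $V|_{L_i}$ is isomorphic to the Seifert form of $F_i$.
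\end{prop}
\begin{proof}
Suppose that $H=H_1(F_i)$ is singular. Choose a primitive $f$ with $V(f,H)=0$, and $e$ with $\omega(e,f)=1$. After replacing $e$ by $e-q(e)f$, the two vectors span a copy of $U$. Let $H'$ be its $\omega$-orthogonal complement. Then $f$ is $h$-orthogonal to $H'$ and to itself, and $h(f,e)=-t$. So $y\mapsto y+t^{-1}h(y,e)f$ maps $P_{H'}$ isometrically onto the $h$-orthogonal complement of $P_U$. Repeating this, we get $P_H\cong P_{L_i\oplus U^k}$ with $L_i$ nonsingular, necessarily of rank $\deg\Delta_K$.

Now \eqref{eq:module} and \eqref{eq:ses} identify $L_i\otimes\Q$ with $W$. We check that the resulting form on $W$ does not depend on $i$. The endomorphism $z$ is $t/(t-1)$. The pairing of $v,w\in W$ induced by $h$ is represented by the rational function $\omega(v,(z+t^{-1}\bar z)^{-1}w)$, with $\omega$ extended bilinearly. This is the only representative modulo $\Q[t^{\pm1}]$ that vanishes at $0$ and is finite at $\infty$. Its value at $t=1$ is $\omega(v,w)$. So $\omega$, and with it $V$, depends only on $K$.
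\end{proof}

\begin{prop}\label{prop:dictionary}
Let $2g=\deg\Delta_K$. Then $F_1$ and $F_2$ are isotopic in $\B^4$ if and only if $L_1\approx L_2$. Moreover, $L_1\approx_2L_2$ if and only if some isometry $H_2(\Sigma(F_1))\to H_2(\Sigma(F_2))$ induces the identity of $H_1(\Sigma(K))$.
\end{prop}
\begin{proof}
The first claim restates Theorem~\ref{thm:CP}. The manifold $\Sigma(F_i)$ is simply connected, with intersection form isomorphic to $Q|_{L_i}$ \cite{GL}. The covering projection maps \eqref{eq:ses} to
\[
0\to H_2(\Sigma(F_i))\to H_2(\Sigma(F_i),\Sigma(K))\to H_1(\Sigma(K))\to0 .
\]
By transfer, the deck involution acts on these groups as $-1$. So the map factors through the reduction of \eqref{eq:ses} at $t=-1$, which is
\[
0\to L_i\to L_i^*\xrightarrow{\ \delta\ }\cA/\delta\cA\to0 .
\]
The intersection number of two projected classes is the average of the values of $(1-t^{-1})h$ at $t=\pm1$, which is $Q$. Comparing determinants shows that $L_i\to H_2(\Sigma(F_i))$ is bijective. Hence the two sequences are isomorphic. The isomorphism $\cA/\delta\cA\cong H_1(\Sigma(K))$ does not depend on $i$. So an isometry $\tau$ induces the identity if and only if $\delta(\tau-1)L_1^*\subset\delta\cA$.
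\end{proof}

\subsection{The relative position of two surfaces}
Let $2g=\deg\Delta_K$, and let $Y$ be a lift of $S^3\setminus\nu F$ with lattice $L$. The first homology of the lift of $F$ between $Y$ and $tY$ injects into $\cA_K$, with image $zL$. By the argument for \eqref{eq:module}, the half-spaces $\bigcup_{i\geq0}t^iY$ and $\bigcup_{i\leq0}t^iY$ have first homology $L[T]$ and $L[T^{-1}]$. We have
\begin{equation}\label{eq:half}
L[T]_p=L_p^+\oplus L_p^0\oplus W_p^-,\qquad L[T^{-1}]_p=W_p^+\oplus L_p^0\oplus L_p^-.
\end{equation}

\begin{lem}\label{lem:disjoint}
Let $F_1,F_2$ have disjoint interiors, and let $Z$ be the region between them on the positive side of $F_1$. For suitable lifts, $L_{2,p}^+\subset L_{1,p}^+$ for all $p$, and $d=|H_1(Z,F_1)|$. In genus one, $\fa=(d,z)$ is a divisor of $(z)$.
\end{lem}
\begin{proof}
Choose the lifts so that the lower half-space of $F_2$ is the union of that of $F_1$ and a lift of $Z$. It is then contained in the translate by $t$ of that of $F_1$. By excision and \eqref{eq:half}, we have $L_{1,p}^-\subset L_{2,p}^-\subset TL_{1,p}^-$ and $H_1(Z,F_1)\cong\bigoplus_pL_{2,p}^-/L_{1,p}^-$. The claims follow by taking duals.
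\end{proof}

The next lemma is a homological version of the diameter bound of Liu and Yuan \cite[Thm.~3.2]{LY}, and its proof uses the same argument on intersection circles.

\begin{lem}\label{lem:distance}
In genus one, $\fa$ is a divisor of $(z)^2$ for suitable lifts.
\end{lem}
\begin{proof}
We may assume that $|m|>1$, so no eigenvalue of $T$ is a root of unity. Make the surfaces transverse in $X_K$, with disjoint boundaries. Let $S_i$ be the lift of $F_1$ between $t^iY_1$ and $t^{i+1}Y_1$, and let $S'$ be the lift of $F_2$ between $Y_2$ and $tY_2$.

Suppose that for two indices $i\neq j$ there are circles $c_i\subset S'\cap S_i$ and $c_j\subset S'\cap S_j$ that do not separate $S'$. They are non-zero in $\cA_K$, so their projections do not separate $F_1$. Disjoint non-separating circles on a punctured torus are homologous up to sign. Applying this to $S'$ and to $F_1$ gives $[c_j]=\pm[c_i]$ and $[c_j]=\pm T^{j-i}[c_i]$, a contradiction.

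So for all $i$ but at most one, $H_1(S')$ is carried by a subsurface lying on one side of $S_i$. Then $zL_2\subset T^{i+1}L_1[T]$ or $zL_2\subset T^iL_1[T^{-1}]$. By \eqref{eq:half}, the numbers $n_p/v_p(m)$ are then all at least $i$ or all at most $i$. Hence they lie in an interval $[j,j+2]$ with $j\in\Z$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:high}, and~\ref{thm:one} and of Corollary~\ref{cor:unique}]
An isotopy in $\B^4$ yields a homeomorphism of the double branched covers that is the identity on the boundary.

Let $2g>\deg\Delta_K$. If $W=0$, Proposition~\ref{prop:trotter} and Theorem~\ref{thm:CP} give an isotopy. Otherwise $L_1\oplus U^k$ and $L_2\oplus U^k$ are related indefinite lattices of rank at least four without exceptional primes. Theorems~\ref{thm:rankfour}(a) and~\ref{thm:CP} give an isotopy.

Let $|\sigma(K)|<2g=\deg\Delta_K$, so that $q$ is indefinite. As $Q$ presents $H_1(\Sigma(K))$, our two definitions of exceptional primes agree. By Proposition~\ref{prop:dictionary}, a homeomorphism of the covers relative to the boundary gives $L_1\approx_2L_2$. For $g\geq2$ this implies (R), which implies $L_1\approx L_2$, by Theorem~\ref{thm:rankfour}. For $g=1$ it implies that $\fa$ or $\fa L_1$ is free, which implies $L_1\approx L_2$, by Theorem~\ref{thm:ranktwo}(a) and (c). In both cases the surfaces are isotopic in $\B^4$, so all these conditions are equivalent. This proves Theorems~\ref{thm:main}, \ref{thm:high}, and~\ref{thm:one}(a). In Corollary~\ref{cor:unique} there are no exceptional primes, so it follows as well.

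Finally, Theorem~\ref{thm:one}(b) follows from Proposition~\ref{prop:dictionary}, Lemma~\ref{lem:distance}, and Theorem~\ref{thm:ranktwo}(b) and (d).
\end{proof}

We recall from \cite[\S\S3--5]{AFMW} the facts on disjoint pairs of genus one that we need. The second Klein form is $q_2=ax^2+xy+cy^2$ with $ac=m$. The Seifert forms of $F_1$ and $F_2$ are the Gauss composites $\overline{[q_1]}*[q_2]$ and $\overline{[q_1]}*\overline{[q_2]}$, where $\overline{[q]}=[q(-x,y)]$. Every pair $(q_1,q_2)$ of equal discriminant with $q_2$ of this shape is realized on the standard surface of genus two.

\begin{proof}[Proof of Corollary~\ref{cor:klein}]
If $m=0$, then $q_2$ represents $1$ and the surfaces are isotopic. Let $m\neq0$. In the basis of $H_1(F_1\cup\overline{F_2})$ from \cite[Lemma~5.2]{AFMW}, the map to $H_1(Z)$ is the projection to the second and fourth coordinates. By the definition of the Klein vectors, $a$ is the corresponding Pl\"ucker coordinate of $H_1(F_1)$. So $|H_1(Z,F_1)|=|a|$, and $\fa=(a,z)$ by Lemma~\ref{lem:disjoint}.

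As in \eqref{eq:triangular}, the module $(a,z)$ is that of the Seifert matrix $\left(\begin{smallmatrix}c&1\\0&a\end{smallmatrix}\right)$, whose class is $\overline{[q_2]}$. Gauss composition corresponds to multiplication of modules, so $\fa L_1$ is the module of $\overline{[q_1]}$. Hence $\fa$ is free if and only if $q_2$ represents $\pm1$, and $\fa L_1$ is free if and only if $q_1$ does.

For $D>0$ we conclude by Theorem~\ref{thm:one}(a). For $D<0$, every element of $\cO\setminus\Z$ has norm at least $m$. So the only principal divisors of $(z)$ are $\cO$ and $(z)$, and Theorem~\ref{thm:one}(b) gives the same criterion.
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}[Condition (R) can fail in every genus]
Let $F_1,F_2$ be a disjoint pair of genus one with $q_1=5xy$ and $q_2=2x^2+xy-3y^2$. Both Seifert forms have discriminant $25$ and content $5$, so both equal $[5xy]$. We have $d=2$. Take the boundary connected sum of each surface with $g-1$ copies of $F_1$. The resulting surfaces have the same Seifert form, of signature zero, and we still have $d=2$. The form $q$ vanishes modulo $5$, and neither $2$ nor $-2$ is a square modulo $5$. By Theorem~\ref{thm:high}, the surfaces are not isotopic in $\B^4$.
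\end{example}

\begin{example}[The signature assumption is needed]\label{ex:23}
Let $A$ be an annular neighborhood of the $(2,3)$ torus knot in the standard torus. Its core winds twice around the solid torus on one side, and three times around the one on the other side. An annulus can be turned over by an isotopy. So for each $p\in\{2,3\}$ there is a solid torus $Z_p$ on the positive side of $A$, with $A\subset\partial Z_p$, around which $A$ winds $p$ times.

Plumb a small Hopf band onto the negative side of $A$, with the sign that makes the Seifert form definite. This gives a surface $F$ with $m=6$ and $D=-23$. Its lattice $L$ is free, since $q$ represents $\pm1$. Its boundary is a twisted Whitehead double of the trefoil, as in \cite{HKMPS}. Let $F_1$ and $F_2$ arise from $F$ by replacing $A$ with the complementary annulus in $\partial Z_2$ and in $\partial Z_3$, respectively. Each can be pushed off $F$, and Lemma~\ref{lem:disjoint} gives $L_1=\fp_2\bar\fp_2^{-1}L$ and $L_2=\fp_3\bar\fp_3^{-1}L$.

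Hence $\fa=\fp_2^{-1}\fp_3$, and no $z^j\fa$ is a divisor of $(z)=\fp_2\fp_3$. By Theorem~\ref{thm:one}(b), $F_1$ and $F_2$ are not isotopic in $\B^4$.

However, $\fa L_1=\frac12zL$ is free, say on $x$. Then $r_xL_1=L_2$. As $x\in\cA=L_1[1/6]$ and $q(x)$ is a unit of $\Z[1/6]$, we get $L_1\approx_2L_2$. For smooth simply connected four-manifolds bounded by a rational homology sphere, Boyer showed that an isometry of intersection forms that is compatible with a homeomorphism of the boundaries is induced by an extension of that homeomorphism \cite[Thm.~0.7, Prop.~0.8]{Boy}. By Proposition~\ref{prop:dictionary}, $\Sigma(F_1)$ and $\Sigma(F_2)$ are therefore homeomorphic relative to the boundary.
\end{example}

\begin{example}[Equal Seifert forms, free boundary]\label{ex:15}
Take a disjoint pair on the standard surface of genus two with $q_1=q_2=2x^2+xy+2y^2$, and let $K_0$ be its boundary. The class $[q_1]$ has order two, so both Seifert forms are $[x^2+xy+4y^2]$.

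Choose a curve on $F_1$ whose lift generates $H_1(\Sigma(K_0))\cong\Z/15$. Push it into $Z$ and change crossings there to obtain an unknot $\eta\subset S^3$. Let $J$ be a hyperbolic knot whose exterior $X_J$ is not a JSJ piece of the exterior of $K_0\cup\eta$. Re-embed the solid torus $S^3\setminus\nu\eta$ as a zero-framed neighborhood of $J$. This preserves linking numbers. We obtain a knot $K$ and a pair $F_1,F_2$ with the same Klein forms, and a lift of the meridian of $J$ generates $H_1(\Sigma(K))$. In particular $\partial X_J$ is incompressible in $X_K$.

By uniqueness of the JSJ decomposition, every homeomorphism of $(S^3,K)$ preserves $X_J$ up to isotopy. Its lifts therefore act on $H_1(\Sigma(K))$ by $\pm1$. Suppose that an orientation-preserving homeomorphism of $\B^4$ carries one pushed-in surface to the other. One of its two lifts then acts trivially on $H_1(\Sigma(K))$, so $L_1\approx_2L_2$. By Theorem~\ref{thm:ranktwo}(a) and the proof of Corollary~\ref{cor:klein}, the form $2x^2+xy+2y^2$ would represent $\pm1$, which it does not. This answers \cite[Problem~7.8]{AFMW} affirmatively.
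\end{example}

\section{Open Problems}\label{sec:open}
Our results do not cover definite Seifert forms of rank at least four. In genus one, the proof in \S\ref{ss:negative} used only the value of the intersection form at a cube root of unity, which belongs to the triple branched cover.

\begin{problem}
Let $|\sigma(K)|=2g\geq4$. Are two Seifert surfaces of genus $g$ isotopic in $\B^4$ if all their finite cyclic branched covers are equivariantly homeomorphic relative to the boundary?
\end{problem}

The isotopies constructed here are topological, and \cite{HKMPS} shows that topologically isotopic Seifert surfaces need not be smoothly isotopic.

\begin{problem}
Is there a disjoint pair of genus one for which $q_1$ or $q_2$ represents $\pm1$, but whose pushed-in surfaces are not smoothly isotopic?
\end{problem}

\end{document}
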